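\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\dv}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\bv}{\mathbf b}
\newcommand{\di}{\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Fourier isomorphism for hyperfunctions]{A short proof of the
Fourier isomorphism theorem for Sato's hyperfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Smirnov's theorem that the Fourier
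transformation is an isomorphism between the spaces of
ultrafunctionals and hyperfunctions on $\R^k$. Apart from the
standard presentation of hyperfunctions by boundary values, the proof
uses only elementary complex analysis and the Hahn--Banach theorem.
Neither the theory of carrier cones in Gelfand--Shilov spaces nor
that of localizable inductive systems is needed. The compatibility
with the Fourier transformation of ultradistributions and the
Paley--Wiener--Schwartz-type theorem for convex cones are obtained by
the same method.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

A hyperfunction may grow arbitrarily fast at infinity, and its
Fourier transform cannot be defined by duality with test functions.
Smirnov~\cite{Sm1} found a space $\cU(\R^k)$ of
\emph{ultrafunctionals} that plays the role of the Fourier transform
of the whole space $\cB(\R^k)$ of hyperfunctions. It is the inductive
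limit of certain spaces $S^{\prime 0}_1(K)$ of analytic functionals
attached to the proper closed cones $K\subset\R^k$. Boundary values
of Laplace transforms define an operator
$\cF\colon\cU(\R^k)\to\cB(\R^k)$. The main theorem of~\cite{Sm1} says
that $\cF$ is bijective and extends the Fourier transformation
between the Gelfand--Shilov spaces $S^{\prime0}_\alpha(\R^k)$,
$\alpha>1$, and Roumieu ultradistributions.

The proof in~\cite{Sm1}, which is the only one known to us, starts
from three theorems of Soloviev~\cite{Sol1,Sol2} on the spaces
$S^0_\alpha(K)$ with $\alpha>1$: a density theorem, a decomposition
theorem for test functions, and a Paley--Wiener--Schwartz-type
theorem. These are first transferred to $\alpha=1$. A theory of
localizable inductive systems over distributive quasi-lattices is
then developed in order to pass from proper cones to arbitrary ones
(\cite{Sm1}, Section~5 and Appendices~A and~B; the same technique is
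used in~\cite{Sm2}). This gives a presentation of $\cU(\R^k)$ in
terms of finitely many cones, which is finally compared with the
\v Cech presentation of $\cB(\R^k)$.

We keep the \v Cech presentation and replace what precedes it. Two
observations make this possible. First, one does not have to
determine the relations in $\cU(\R^k)$ beforehand. It is enough to
know that $k+1$ simplicial cones generate $\cU(\R^k)$ and that the
\v Cech relations hold there. The mere existence of $\cF$ then
excludes further relations, and so no localization theory is needed.
Second, the Laplace transformation can be treated directly for
$\alpha=1$, where the weights are positively homogeneous. Its
injectivity follows by analytic continuation in $t$ along the path
\[
f_t(z)=f(tz)\,e^{i(1-t)\dv za},\qquad 0\leq t\leq1,
\]
which joins an exponential to an arbitrary test function $f$. Its
surjectivity is needed only for simplicial cones, where it comes from
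Cauchy's formula in a polydisc.

The definitions and theorems of Section~\ref{s2} are due to
Smirnov~\cite{Sm1}, who built on~\cite{Sol1,Sol2}; our contribution
is the proof. Several of its devices are classical. The description
of the Laplace transformation is a form of the
P\'olya--Ehrenpreis--Martineau theorem~\cite{Mar,APS}. We do not use
that theorem, but we borrow from its proofs the idea of writing a
Cauchy-type kernel as a Laplace integral. Analytic continuation in a
dilation parameter is also an old device of function theory. The
comparison of formal sums of boundary values with a \v Cech
presentation is familiar from the ``intuitive'' definition of
hyperfunctions~\cite{Kan,Mor,KU}.

Section~\ref{s2} contains the definitions, the statements, and the
facts about hyperfunctions that we quote. Functionals are decomposed
over unions of cones in Section~\ref{s3}, and their Laplace
transforms are studied in Section~\ref{s4}. The bijectivity of $\cF$
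follows in Section~\ref{s5}. Section~\ref{s6} deals with
ultradistributions. The Appendix, on which nothing else depends,
treats the Laplace transformation for general convex cones.

\section{Definitions and statements of results}
\label{s2}

We write $z=x+iy$ and $\zeta=\xi+i\eta$ for points of $\C^k$,
$|\cdot|$ for the Euclidean norm, and $\delta_W(x)$ for the distance
from $x$ to $W\subset\R^k$. The choice of norm does not affect the
spaces below. Cones are nonempty. A \emph{conic neighborhood} of a
closed cone $K\subset\R^k$ is a cone $W\supset K$ such that
$W\setminus\{0\}$ is open. A closed cone $K$ is \emph{proper} if
$K\setminus\{0\}$ lies in an open half-space. It is \emph{simplicial}
if it consists of the nonnegative combinations of $m$ linearly
independent vectors, $0\leq m\leq k$. Simplicial cones are convex and
proper.

\begin{defn}
\label{dS}
For $\alpha\geq1$ and a closed cone $K$, the space $S^0_\alpha(K)$ is
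the locally convex inductive limit of the Banach spaces of entire
functions with the norms
\[
\sup_{z\in\C^k}|f(z)|
\exp\bigl(|x/A|^{1/\alpha}-B\delta_W(x)-B|y|\bigr),
\]
where $A,B>0$ and $W$ is a conic neighborhood of $K$. Its strong dual
is denoted by $S^{\prime0}_\alpha(K)$.
\end{defn}

For $K'\subset K$, the inclusion $S^0_1(K)\subset S^0_1(K')$ gives a
restriction mapping
$\rho_{K',K}\colon S^{\prime0}_1(K')\to S^{\prime0}_1(K)$.

\begin{defn}
The space $\cU(\R^k)$ is the algebraic inductive limit of the spaces
$S^{\prime0}_1(K)$ over all proper closed cones $K$. In other words,
it is their direct sum modulo the relations
\begin{equation}\label{rel}
\sigma_{K'}u=\sigma_K\rho_{K',K}u,\qquad
K'\subset K,\quad u\in S^{\prime0}_1(K'),
\end{equation}
where $\sigma_K\colon S^{\prime0}_1(K)\to\cU(\R^k)$ denotes the
canonical mapping.
\end{defn}

Fix a nondegenerate symmetric bilinear form $\dv\cdot\cdot$ on
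$\R^k$, extend it bilinearly to $\C^k$, and put
$e_\zeta(z)=e^{i\dv z\zeta}$. For an open convex cone $V$, let
$\cA(V)$ be the space of holomorphic functions on $T^V=\R^k+iV$ with
the topology of locally uniform convergence, and let
$\bv_V\colon\cA(V)\to\cB(\R^k)$ be the boundary value operator. A
boundary value does not change when $V$ is replaced by a smaller open
convex cone.

Let $K$ be a proper closed cone and $V$ the interior of its dual cone
$K^*=\{\eta:\dv x\eta\geq0\text{ for all }x\in K\}$. The
\emph{Laplace transform} of $u\in S^{\prime0}_1(K)$ is
\[
(\cL_Ku)(\zeta)=u(e_\zeta),\qquad \zeta\in T^V.
\]
We check after Lemma~\ref{lcof} that this is a well-defined element
of $\cA(V)$. If $K'\subset K$ and $u\in S^{\prime0}_1(K')$, then
$\cL_K\rho_{K',K}u$ is the restriction of $\cL_{K'}u$ to $T^V$. The
operators $\bv_V\cL_K$ therefore respect~\eqref{rel} and define a
linear operator
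\[
\cF\colon\cU(\R^k)\to\cB(\R^k),\qquad \cF\sigma_K=\bv_V\cL_K.
\]
In~\cite{Sm1} this formula is imposed only for convex $K$. The
operator is the same, since every proper closed cone lies in a convex
proper closed cone.

\begin{thm}[{\cite[Theorem~3.11]{Sm1}}]
\label{tmain}
The operator $\cF\colon\cU(\R^k)\to\cB(\R^k)$ is bijective.
\end{thm}

For $\alpha>1$, let $S^\alpha_0(\R^k)$ be the space of compactly
supported Gevrey functions of order $\alpha$. Its dual, the space of
Roumieu ultradistributions, has a canonical injection $\iota_\alpha$
into $\cB(\R^k)$ \cite[Theorem~7.5]{Kom1}. The mapping
$\varphi\mapsto\hat\varphi$, where
$\hat\varphi(z)=\int\varphi(\xi)e_\xi(z)\,\di\xi$, is a topological
isomorphism of $S^\alpha_0(\R^k)$ onto $S^0_\alpha(\R^k)$~\cite{GS}.
Let $\cF^\alpha$ be its transpose.

\begin{thm}
\label{tultra}
For $\alpha>1$, there is a unique linear mapping
$\kappa_\alpha\colon S^{\prime0}_\alpha(\R^k)\to\cU(\R^k)$ such that
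\begin{equation}\label{kappa}
\kappa_\alpha\bigl(v|_{S^0_\alpha(\R^k)}\bigr)
=\sigma_K\bigl(v|_{S^0_1(K)}\bigr)
\end{equation}
for every proper closed cone $K$ and every
$v\in S^{\prime0}_\alpha(K)$. This mapping is injective, and
$\cF\kappa_\alpha=\iota_\alpha\cF^\alpha$.
\end{thm}

By~\eqref{kappa}, $\kappa_\alpha$ is the canonical mapping called
$e^\alpha$ in~\cite{Sm1}.

\begin{thm}[{\cite[Theorem~3.10]{Sm1}}]
\label{tpws}
If $K$ is a convex proper closed cone and $V$ is the interior of
$K^*$, then $\cL_K\colon S^{\prime0}_1(K)\to\cA(V)$ is a topological
isomorphism.
\end{thm}

We end this section with the presentation of $\cB(\R^k)$ that we
shall use. Take a basis $x^1,\dots,x^k$ of $\R^k$ and put
$x^0=-x^1-\dots-x^k$. For distinct $j,l\in\{0,\dots,k\}$, let $K_j$
be the simplicial cone generated by all these vectors except $x^j$,
and $K_{jl}$ the one generated by all except $x^j$ and $x^l$. Let
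$V_j$ and $V_{jl}$ be the interiors of their dual cones. The $K_j$
cover $\R^k$, because $\sum t_jx^j$ does not change when the smallest
coefficient is subtracted from all coefficients.

\begin{itemize}
\item[(B)] \emph{Every hyperfunction on $\R^k$ has the form
$\sum_{j=0}^k\bv_{V_j}F_j$ with $F_j\in\cA(V_j)$. This sum is zero if
and only if there are $F_{jl}=-F_{lj}\in\cA(V_{jl})$ such that
$F_j=\sum_{l\ne j}F_{jl}$ on $T^{V_j}$ for every $j$.}
\end{itemize}

This is Sato's definition $\cB(\R^k)=H^k_{\R^k}(\C^k,\mathcal O)$
written out in \v Cech cochains for the covering of
$\C^k\setminus\R^k$ by the $k+1$ half-spaces
$\{\im\dv{x^j}\zeta>0\}$; see~\cite[Section~7.2 and
Corollary~7.4.6]{Mor}. The same fact is quoted
in~\cite[Section~6]{Sm1}.

\section{Decomposition of functionals}
\label{s3}

Let $\alpha\geq1$ and let $K$ be a closed cone. For $n=1,2,\dots$,
put
\begin{gather*}
W_n=\{0\}\cup\{x:\delta_K(x)<|x|/n\},\\
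p_n(z)=p^K_n(z)=-|x/n|^{1/\alpha}+n\delta_{W_n}(x)+n|y|.
\end{gather*}
Let $E_n=E_n(K)$ be the Banach space of entire functions with the
norm $\|f\|_n=\sup|f|e^{-p_n}$. The $W_n$ are decreasing conic
neighborhoods of $K$. By compactness of the unit sphere, every conic
neighborhood of $K$ contains one of them. Hence
$S^0_\alpha(K)=\varinjlim E_n$. Note that $p_{n+1}-p_n$ is positive
outside the origin and tends to $+\infty$ at infinity, and that
\begin{equation}\label{min}
p_n^{K\cup K'}=\min(p_n^K,p_n^{K'}).
\end{equation}

\begin{lem}
\label{lelem}
\textup{(a)} A bounded sequence in $E_n$ that converges locally
uniformly converges in $E_{n+1}$.

\textup{(b)} Let $N\subset\C^m$ be open and let $g$ be holomorphic on
$\C^k\times N$, with $\sup_{t\in N}\|g(\cdot,t)\|_n<\infty$. Then
$t\mapsto g(\cdot,t)$ is a holomorphic $E_n$-valued function whose
derivatives can be computed pointwise in $z$.
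\end{lem}

\begin{proof}
Part (a) holds because $e^{p_n-p_{n+1}}$ vanishes at infinity. In
(b), Cauchy's inequalities in $t$ show that the Taylor series at any
point of $N$ converges, near that point, in the norm of $E_n$.
\end{proof}

The next statement is known (see~\cite{Sol1,Sol2}
and~\cite[Lemma~4.7]{Sm1}), and we apply the Hahn--Banach theorem as
in~\cite{Sm1}. The inductive choice of constants, which replaces the
open mapping theorem, is a standard device for weighted inductive
limits; compare~\cite{BMS}.

\begin{lem}
\label{lsplit}
Let $K$ be the union of finitely many closed cones $M_j$, and let
$u\in S^{\prime0}_\alpha(K)$. Then there are
$u_j\in S^{\prime0}_\alpha(M_j)$ such that $u(f)=\sum_ju_j(f)$ for
all $f\in S^0_\alpha(K)$.
\end{lem}

\begin{proof}
We choose positive numbers $c_1,c_2,\dots$ so that the functions
\[
h_{j,0}=0,\qquad
h_{j,n}=\max\bigl(h_{j,n-1},\,c_n\exp p_n^{M_j}\bigr)
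\]
have the following property for each $n$:
\begin{equation}\label{ind}
|u(f)|<1\quad\text{for all entire $f$ with }
|f|\leq\min\nolimits_jh_{j,n}.
\end{equation}
By~\eqref{min}, such $f$ belong to $S^0_\alpha(K)$. For $n=0$ there
is nothing to prove. Suppose that~\eqref{ind} holds for $n-1$ but
fails for $n$ with each of the choices $c_n=1/s$, $s=1,2,\dots$, and
let $f_s$ be a function violating it. By~\eqref{min}, the sequence
$f_s$ is bounded in $E_n(K)$. By Montel's theorem and
Lemma~\ref{lelem}(a), a subsequence converges in $E_{n+1}(K)$. Its
limit $f$ satisfies $|u(f)|\geq1$ and $|f|\leq\min_jh_{j,n-1}$, a
contradiction.

The set $O_j=\bigcup_n\{f\text{ entire}:|f|\leq h_{j,n}\}$ is
absolutely convex and contains a ball about zero in each $E_n(M_j)$.
It is thus a neighborhood of zero in $S^0_\alpha(M_j)$, and the
Minkowski functional $q$ of $\prod_jO_j$ is a continuous seminorm on
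$\prod_jS^0_\alpha(M_j)$. By~\eqref{ind}, we have
$|u(f)|\leq q(f,\dots,f)$ for $f\in S^0_\alpha(K)$. The Hahn--Banach
theorem extends $(f,\dots,f)\mapsto u(f)$ to a continuous functional
on the product, whose components are the required $u_j$.
\end{proof}

\section{Laplace transformation over proper cones}
\label{s4}

In this section $\alpha=1$, $K$ is a proper closed cone, and $V$ is
the interior of $K^*$. The weights $p_n$ are now positively
homogeneous of degree one. So are the continuous functions
\[
H_L(z)=\max_{\zeta\in L}\log|e_\zeta(z)|
=\max_{\xi+i\eta\in L}\bigl(-\dv x\eta-\dv y\xi\bigr),
\]
where $L\subset T^V$ is nonempty and compact.

\begin{lem}
\label{lcof}
\textup{(a)} For every $L$ there is an $n$ with $H_L\leq p_n$.

\textup{(b)} If $K$ is convex, then for every $n$ there is an $L$
with $p_n\leq H_L$.
\end{lem}

\begin{proof}
Both families of functions are directed upwards. By homogeneity and
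compactness, it suffices to obtain the strict inequality at each
single point $z$ of the unit sphere.

(a) If $z\in K$, then $H_L(z)<0$ and $p_n(z)\to0$. If $z\notin K$,
then $p_n(z)\to+\infty$.

(b) If $z\in K$, then $p_n(z)<0$, while $\log|e_\zeta(z)|\to0$ as
$\zeta\to0$. If $z\notin K$, then either $y\ne0$ or, by the
separation theorem and the density of $V$ in $K^*$, we have
$\dv x\eta<0$ for some $\eta\in V$. In both cases
$\log|e_\zeta(z)|$ is unbounded above on $T^V$.
\end{proof}

By Lemmas~\ref{lcof}(a) and~\ref{lelem}(b), near each point of $T^V$
the mapping $\zeta\mapsto e_\zeta$ is holomorphic with values in some
$E_n$. Thus $\cL_K$ maps $S^{\prime0}_1(K)$ into $\cA(V)$.

Fix a closed ball $L_0\subset T^V$ with center $a$ and positive
radius, and an index $n_0$ with $H_{L_0}\leq p_{n_0}$.

\begin{lem}
\label{luniq}
Let $n\geq n_0$. If $v\in E_{n+1}'$ and $v(e_\zeta)=0$ for all
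$\zeta\in L_0$, then $v$ vanishes on $E_n$.
\end{lem}

\begin{proof}
Differentiating at $\zeta=a$, we get $v(Pe_a)=0$ for every polynomial
$P$. Given $f\in E_n$, put $g=f/e_a$ and
\[
f_t(z)=g(tz)e_a(z)=f(tz)\,e^{i(1-t)\dv za},\qquad t\in\C.
\]
Then $|f_t(z)|\leq\|f\|_n\,e^{\psi(z,t)}$, where
\[
\psi(z,t)=p_n(tz)+\re\bigl(i(1-t)\dv za\bigr).
\]
For $0\leq t\leq1$ and $|z|=1$, we have
\[
\psi(z,t)\leq tp_n(z)+(1-t)p_n(z)<p_{n+1}(z).
\]
By compactness, $\psi(z,t)\leq p_{n+1}(z)$ for $|z|=1$ and all $t$ in
a connected open set $N\subset\C$ containing $[0,1]$. By homogeneity,
this holds for all $z$. Hence $\|f_t\|_{n+1}\leq\|f\|_n$ for
$t\in N$, and $v(f_t)$ is holomorphic in $N$ by
Lemma~\ref{lelem}(b). Every Taylor coefficient of $f_t$ at $t=0$ has
the form $Pe_a$. Therefore $v(f_t)$ vanishes identically, and
$v(f)=v(f_1)=0$.
\end{proof}

\begin{lem}
\label{lexist}
Let $K$ be simplicial, $F\in\cA(V)$, and $L\subset T^V$ compact. On
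the space of entire functions with finite norm $\sup|f|e^{-H_L}$,
there is a bounded linear functional $v_L$ such that
$v_L(e_\zeta)=F(\zeta)$ for all $\zeta\in L$.
\end{lem}

\begin{proof}
Complete the generators $b^1,\dots,b^m$ of $K$ to a basis of $\R^k$,
and use the coordinates given by $z=\sum z_jb^j$ and
$\zeta_j=\dv{b^j}\zeta$. Then $\dv z\zeta=\sum z_j\zeta_j$, and
$T^V=\{\im\zeta_j>0,\ j\leq m\}$ is a product of half-planes and
planes. Hence $L$ lies in a polydisc
$D=\{|\zeta_j-c_j|<r_j,\ j\leq k\}$ with $\bar D\subset T^V$. For
$\theta\in[0,2\pi]^k$ and $t\in[0,\infty)^k$, put
\[
w_j=c_j+r_je^{i\theta_j},\qquad z_j=-\frac{it_j}{w_j-c_j},
\]
so that
\[
i\dv z{\zeta-w}=-\sum_jt_j\,\frac{w_j-\zeta_j}{w_j-c_j}.
\]
The $j$th fraction in this sum has real part at least
$1-|\zeta_j-c_j|/r_j$, which is bounded below on $L$ by some
$\varepsilon>0$. Thus
$e^{H_L(z)}|e^{-i\dv zw}|\leq e^{-\varepsilon\sum t_j}$, and
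\[
v_L(f)=\frac1{(2\pi)^k}\int_{[0,2\pi]^k}F(w)
\int_{[0,\infty)^k}f(z)\,e^{-i\dv zw}\,\di t\,\di\theta
\]
is a bounded functional. For $f=e_\zeta$ with $\zeta\in L$, the inner
integral equals $\prod_j(w_j-c_j)/(w_j-\zeta_j)$, and Cauchy's
formula gives $v_L(e_\zeta)=F(\zeta)$.
\end{proof}

\begin{prop}
\label{plap}
The operator $\cL_K$ is injective for every proper closed cone $K$
and bijective for every simplicial one.
\end{prop}

\begin{proof}
Injectivity is immediate from Lemma~\ref{luniq}. Let $K$ be
simplicial and $F\in\cA(V)$. For $n\geq n_0$, Lemma~\ref{lcof}(b)
gives a compact set $L_n$ with $L_0\subset L_n\subset T^V$ and
$p_{n+1}\leq H_{L_n}$. The functional $v_{L_n}$ of Lemma~\ref{lexist}
is then bounded on $E_{n+1}$. For $m>n$, Lemma~\ref{luniq} shows that
$v_{L_m}-v_{L_n}$ vanishes on $E_n$. Hence there is a
$u\in S^{\prime0}_1(K)$ equal to $v_{L_n}$ on $E_n$ for each
$n\geq n_0$. We have $\cL_Ku=F$ on $L_0$, and therefore on the
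connected set $T^V$.
\end{proof}

\section{Bijectivity of the Fourier operator}
\label{s5}

\begin{proof}[Proof of Theorem~\ref{tmain}]
By (B), any hyperfunction can be written as $\sum_j\bv_{V_j}F_j$. By
Proposition~\ref{plap}, it is the image under $\cF$ of
$\sum_j\sigma_{K_j}\cL_{K_j}^{-1}F_j$. Thus $\cF$ is surjective.

Next, every $u\in\cU(\R^k)$ has the form
\begin{equation}\label{gen}
u=\sum_{j=0}^k\sigma_{K_j}u_j,\qquad u_j\in S^{\prime0}_1(K_j).
\end{equation}
It suffices to check this for $u=\sigma_Kv$. Lemma~\ref{lsplit} with
$M_j=K\cap K_j$ gives $v=\sum_j\rho_{M_j,K}v_j$, and
then~\eqref{rel} gives
$u=\sum_j\sigma_{M_j}v_j=\sum_j\sigma_{K_j}\rho_{M_j,K_j}v_j$.

Suppose that $\cF u=0$, and write $u$ as in~\eqref{gen}. By (B),
there are $F_{jl}=-F_{lj}\in\cA(V_{jl})$ such that
$\cL_{K_j}u_j=\sum_{l\ne j}F_{jl}$ on $T^{V_j}$. The cone
$K_{jl}=K_{lj}$ is simplicial, so we may put
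$u_{jl}=\cL_{K_{jl}}^{-1}F_{jl}$. Then $u_{jl}=-u_{lj}$, and the
injectivity of $\cL_{K_j}$ gives
$u_j=\sum_{l\ne j}\rho_{K_{jl},K_j}u_{jl}$. By~\eqref{rel},
\[
u=\sum_j\sum_{l\ne j}\sigma_{K_{jl}}u_{jl}
=\sum_{j<l}\sigma_{K_{jl}}(u_{jl}+u_{lj})=0.\qedhere
\]
\end{proof}

\section{Compatibility with ultradistributions}
\label{s6}

Let $\alpha>1$. As in~\cite{Sm1}, we need to know that the two
notions of boundary value agree. This is Komatsu's
theorem~\cite[Theorem~11.5]{Kom1}, which reads as follows for Gevrey
classes.

\begin{itemize}
\item[(K)] \emph{Let $V$ be an open convex cone and $F\in\cA(V)$.
Suppose that for every closed cone $V'\subset V\cup\{0\}$ and all
$R,\varepsilon>0$ there is a $C$ such that
\[
|F(\zeta)|\leq C\exp\bigl(\varepsilon|\eta|^{-1/(\alpha-1)}\bigr),
\qquad |\zeta|\leq R,\quad\eta\in V'\setminus\{0\}.
\]
Then $F(\cdot+i\eta)$ tends to an ultradistribution
$g\in S^{\prime\alpha}_0(\R^k)$ as $\eta\to0$ in any such $V'$, and
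$\iota_\alpha g=\bv_VF$.}
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{tultra}]
Let $K$ be a proper closed cone, $V$ the interior of $K^*$, and
$v\in S^{\prime0}_\alpha(K)$. The inclusion
$S^0_1(K)\subset S^0_\alpha(K)$ is continuous, so
$F(\zeta)=v(e_\zeta)$ belongs to $\cA(V)$. Below, $E_n$ and
$\|\cdot\|_n$ refer to the given $\alpha$.

Fix $V'$ and $R$ as in (K). By compactness, there is a $c>0$ such
that $\dv x\eta\geq c|x||\eta|$ for $x\in W_n$, $\eta\in V'$, and all
large $n$. Let $|\zeta|\leq R$ and $\eta\in V'\setminus\{0\}$. For
all $n$ beyond a bound independent of $\zeta$, the function
$x\mapsto c|x||\eta|-\dv x\eta$ is nonpositive on $W_n$ and
$n$-Lipschitz, and $|\dv y\xi|\leq n|y|$. Hence
\begin{equation}\label{est}
\log|e_\zeta(z)|\leq-c|x||\eta|+n\delta_{W_n}(x)+n|y|.
\end{equation}
Setting $r=|x/n|^{1/\alpha}$, we obtain
\[
\log\|e_\zeta\|_n\leq\sup_{r\geq0}\,(r-cn|\eta|r^\alpha)
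\leq(cn|\eta|)^{-1/(\alpha-1)}.
\]
Since $v$ is bounded on every $E_n$, the function $F$ satisfies the
hypothesis of (K).

To identify $g$, take $\varphi\in S^\alpha_0(\R^k)$. For $\eta\in V$,
the mapping $\xi\mapsto e_{\xi+i\eta}$ is continuous from the compact
support of $\varphi$ into one of the Banach spaces defining
$S^0_1(K)$, by Lemmas~\ref{lcof}(a) and~\ref{lelem}(b). Therefore
\[
\int F(\xi+i\eta)\varphi(\xi)\,\di\xi=v(\hat\varphi\,e_{i\eta}).
\]
For large $n$, we have
$|\hat\varphi(z)|\leq C\exp(-|x/n|^{1/\alpha}+n|y|)$. By~\eqref{est},
the functions $\hat\varphi\,e_{i\eta}$ remain bounded in $E_{2n}$ as
$\eta\to0$ in $V'$. By Lemma~\ref{lelem}(a), they converge to
$\hat\varphi$ in $E_{2n+1}$. Thus $g(\varphi)=v(\hat\varphi)$, and
(K) gives
\[
\iota_\alpha\cF^\alpha\bigl(v|_{S^0_\alpha(\R^k)}\bigr)
=\bv_VF=\cF\sigma_K\bigl(v|_{S^0_1(K)}\bigr).
\]
So the injective mapping
$\kappa_\alpha=\cF^{-1}\iota_\alpha\cF^\alpha$
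satisfies~\eqref{kappa}. Uniqueness follows from Lemma~\ref{lsplit}
applied to $\R^k=K_0\cup\dots\cup K_k$.
\end{proof}

\section{Conclusion}
\label{s7}

The bijectivity of $\cF$ rests on the decomposition of functionals
(Lemma~\ref{lsplit}) and on the Laplace transformation over
simplicial cones (Proposition~\ref{plap}). No property of the spaces
with $\alpha>1$ enters its proof. The localization theorems for
arbitrary closed cones~\cite[Theorems~3.6 and~3.7]{Sm1} are of
interest in their own right; we have neither used nor reproved them.
One part of that theory does follow at once. Since Lemma~\ref{luniq}
does not require convexity, the exponentials $e_\zeta$ with $\zeta$
in any ball in $T^V$ span a dense subspace of $S^0_1(K)$ for every
proper closed cone $K$. In particular, $\rho_{K',K}$ is injective for
all proper closed cones $K'\subset K$, a fact derived in~\cite{Sm1}
from Soloviev's density theorem.

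\appendix
\section{Proof of Theorem~\ref{tpws}}

We use the notation of Section~\ref{s4}. To extend Lemma~\ref{lexist}
to a convex proper closed cone $K$, we replace Cauchy's formula by
that of Leray (\cite[Chapter~IV]{Ran}; see also~\cite{LS}). It states
that if $D=\{\phi<0\}$ is a bounded domain defined by a smooth
function $\phi$ with positive definite real Hessian, and $F$ is
holomorphic near $\bar D$, then
\[
F(\zeta)=\int_{\partial D}
\frac{F(w)\,\omega(w)}{\dv{\nu(w)}{w-\zeta}^k},\qquad\zeta\in D.
\]
Here
$\omega=(2\pi i)^{-k}\partial\phi\wedge(\bar\partial\partial\phi)^{k-1}$,
and the vector $\nu(w)$ is defined by
$\dv{\nu(w)}\zeta=\sum_j\zeta_j\,\partial\phi(w)/\partial w_j$.

Let $L\subset T^V$ be compact. Since $T^V$ is convex, there is such a
$D$ with $L\subset D$ and $\bar D\subset T^V$. To obtain $\phi$,
subtract a small positive constant from the distance to the convex
hull of $L$, mollify, and add a sufficiently small positive multiple
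of $|\zeta|^2$. By convexity of $\phi$, there is an $\varepsilon>0$
such that
\[
\re\dv{\nu(w)}{w-\zeta}\geq-\phi(\zeta)/2\geq\varepsilon,\qquad
w\in\partial D,\quad\zeta\in L.
\]
For $z=-it\nu(w)$ with $t\geq0$, we have
$i\dv z{\zeta-w}=-t\dv{\nu(w)}{w-\zeta}$, and hence
$e^{H_L(z)}|e^{-i\dv zw}|\leq e^{-\varepsilon t}$. The functional
\[
v_L(f)=\frac1{(k-1)!}\int_{\partial D}F(w)
\left(\int_0^\infty f(z)\,e^{-i\dv zw}\,t^{k-1}\,\di t\right)\omega(w)
\]
therefore satisfies
\begin{equation}\label{inv}
|v_L(f)|\leq C_L\max_{\bar D}|F|\cdot\sup|f|e^{-H_L},
\end{equation}
with $C_L$ and $D$ independent of $F$. Leray's formula gives
$v_L(e_\zeta)=F(\zeta)$ for $\zeta\in L$. The proof of
Proposition~\ref{plap} now applies unchanged and shows that $\cL_K$
is bijective.

The inclusions $E_n\to E_{n+1}$ are compact by Montel's theorem and
Lemma~\ref{lelem}(a). For such an inductive limit, every bounded set
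is bounded in some $E_n$~\cite{Kom}, so the strong topology of
$S^{\prime0}_1(K)$ is given by the seminorms $\|u\|_{E_n'}$. If
$H_L\leq p_n$, then $\max_L|\cL_Ku|\leq\|u\|_{E_n'}$, and $\cL_K$ is
continuous by Lemma~\ref{lcof}(a). Finally, $\cL_K^{-1}F$ equals
$v_{L_n}$ on $E_n$, where $L_n$ does not depend on $F$.
Estimate~\eqref{inv} thus gives the continuity of $\cL_K^{-1}$.\qed

\begin{thebibliography}{99}

\bibitem{APS} M.~Andersson, M.~Passare, R.~Sigurdsson, Complex
Convexity and Analytic Functionals, Birkh\"auser, Basel, 2004.

\bibitem{BMS} K.~D.~Bierstedt, R.~Meise, W.~H.~Summers, A projective
description of weighted inductive limits, Trans. Amer. Math. Soc. 272
(1982) 107--160.

\bibitem{GS} I.~M.~Gelfand, G.~E.~Shilov, Generalized Functions,
Vol.~2, Academic Press, New York, 1968.

\bibitem{Kan} A.~Kaneko, Introduction to Hyperfunctions, Kluwer,
Dordrecht, 1988.

\bibitem{Kom} H.~Komatsu, Projective and injective limits of weakly
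compact sequences of locally convex spaces, J.~Math. Soc. Japan 19
(1967) 366--383.

\bibitem{Kom1} H.~Komatsu, Ultradistributions, I. Structure theorems
and a characterization, J.~Fac. Sci. Univ. Tokyo Sect.~IA Math. 20
(1973) 25--105.

\bibitem{KU} D.~Komori, K.~Umeta, Intuitive representation of local
cohomology groups, arXiv:1810.01357.

\bibitem{LS} L.~Lanzani, E.~M.~Stein, Cauchy-type integrals in
several complex variables, Bull. Math. Sci. 3 (2013) 241--285,
arXiv:1311.5175.

\bibitem{Mar} A.~Martineau, Sur les fonctionnelles analytiques et la
transformation de Fourier--Borel, J.~Analyse Math. 11 (1963) 1--164.

\bibitem{Mor} M.~Morimoto, An Introduction to Sato's Hyperfunctions,
Amer. Math. Soc., Providence, 1993.

\bibitem{Ran} R.~M.~Range, Holomorphic Functions and Integral
Representations in Several Complex Variables, Springer, New York,
1986.

\bibitem{Sm1} A.~G.~Smirnov, Fourier transformation of Sato's
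hyperfunctions, Adv. Math. 196 (2005) 310--345, arXiv:math/0401151.

\bibitem{Sm2} A.~G.~Smirnov, On localization properties of Fourier
transforms of hyperfunctions, arXiv:0811.1342.

\bibitem{Sol1} M.~A.~Soloviev, Towards a generalized distribution
formalism for gauge quantum fields, Lett. Math. Phys. 33 (1995)
49--59.

\bibitem{Sol2} M.~A.~Soloviev, An extension of distribution theory
and of the Paley--Wiener--Schwartz theorem related to quantum gauge
theory, Commun. Math. Phys. 184 (1997) 579--596.

\end{thebibliography}
\end{document}
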